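\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\bS}{\boldsymbol{\Sigma}^0}
\newcommand{\bP}{\boldsymbol{\Pi}^0}
\newcommand{\bD}{\boldsymbol{\Delta}^0}
\newcommand{\Xsp}{\Xi_{\mathrm{sp}}}
\newcommand{\Xe}{\Xi_{\mathrm{ess}}}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ri}{ri}

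\begin{document}

\title[Computing spectra on classes closed under direct sums]{Computing spectra -- the Solvability Complexity Index\\ of every class closed under direct sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper determines how many limits are needed to compute the spectrum from matrix entries, and what error control is possible, on every class of bounded infinite matrices that is closed under bounded countable direct sums. The main theorem of Ben-Artzi, Colbrook, Hansen, Nevanlinna and Seidel \cite[Theorem 7.5]{BCHNS} places eight particular classes in the Solvability Complexity Index (SCI) hierarchy. It shows that three limits are necessary and sufficient for arbitrary bounded operators. Two suffice under a known resolvent bound
\begin{equation}\label{eq:g}
\|(A-z)^{-1}\|^{-1}\ge g(\dist(z,\spc(A))),\qquad z\in\C,
\end{equation}
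and one suffices if the off-diagonal decay is known as well. Its authors describe the treatment of further classes as an infinite classification theory. We give necessary and sufficient conditions for each level, and we strengthen the lower bounds.

\smallskip\noindent\emph{Three conditions decide the classification.}
Say that $C$ dominates $A$ if every finite corner of $A$ can be found in a direct sum of copies of $C$. The number of limits needed for a non-constant problem is decided by three questions. Can a direct sum create spectrum away from the spectra of its summands? Can a dominated matrix have spectrum which the dominating one lacks? Can matrices dominated by a single $C$ create spectrum outside $\spc(C)$ by being summed? The class need not be closed, Borel or unitarily invariant.

\smallskip\noindent\emph{Resolvent control is necessary.}
Suppose that the class is also unitarily invariant and contains the scalars. Then two limits suffice \emph{if and only if} a bound \eqref{eq:g} holds on each norm-bounded part of it. On such classes the hypothesis of \cite{BCHNS} cannot be weakened any further.

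\smallskip\noindent\emph{Two limits without resolvent control.}
Other classes behave differently. Stochastic matrices satisfy no common bound \eqref{eq:g}, yet two limits suffice for their spectra. Neither kind of one-sided error control is possible with two limits. This position in the hierarchy does not occur in \cite[Theorem 7.5]{BCHNS}.

\smallskip\noindent\emph{Failure with probability one.}
The lower bound of \cite{BCHNS} says that a deterministic two-limit tower fails on some bounded operator. We show that every \emph{randomised} two-limit tower fails \emph{almost surely} on some operator. That operator can be taken to be an arbitrarily small compact perturbation of a self-adjoint one.

\section{The main results}\label{sec:summary}

The precise statements are in \S\ref{sec:main}.

\smallskip\noindent\textbf{Theorem \ref{thm:main}} (all classes closed under direct sums) characterises membership of each level of the hierarchy for the spectrum, the pseudospectra, and the question whether a given point lies in the spectrum. For the spectrum exactly seven positions occur, and \S\ref{sec:examples} realises them as follows.
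\[
\begin{array}{lcl}
\text{position}&\text{SCI}&\text{example}\\ \hline
\Delta_0&0&\text{operators with }A^2=0\\
\Sigma_1\setminus\Pi_1&1&\text{symmetric stochastic matrices}\\
\Delta_2\setminus(\Sigma_1\cup\Pi_1)&1&\text{direct sums of certain weighted shifts}\\
\Sigma_2\setminus\Pi_2&2&\text{symmetric substochastic matrices}\\
\Pi_2\setminus\Sigma_2&2&\text{doubly stochastic matrices}\\
\Delta_3\setminus(\Sigma_2\cup\Pi_2)&2&\text{stochastic matrices}\\
\Pi_3\setminus\Sigma_3&3&\text{substochastic matrices}
\end{array}
\]
The third position is impossible for a norm-bounded class of this kind. There, convergence in one limit can always be upgraded to $\Sigma_1$ error control.

\smallskip\noindent\textbf{Theorem \ref{thm:dich}} (necessity of resolvent control) gives a dichotomy for a large family of classes. It includes the essential spectrum and the case of known off-diagonal decay.

\smallskip\noindent\textbf{Theorem \ref{thm:rand}} (randomised towers) contains the almost sure lower bounds.

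\section{Connections to previous work}

\noindent\emph{Spectral computations.}
Hansen \cite{Hansen} introduced the SCI and proved the three-limit upper bound. Its sharpness and the finer hierarchy come from \cite{BCHNS}. Later work treats further classes individually, including differential operators and operators on graphs \cite{CH}, band-dominated operators \cite{CCL}, and self-adjoint operators with convex essential spectrum together with certain perturbations \cite{Rosler}. Other spectral quantities are classified in \cite{Colbrook,CC}. We know of no earlier necessary and sufficient operator-theoretic conditions on the class.

\smallskip\noindent\emph{Lower bounds.}
Reduction from problems on $0$--$1$ arrays, and the device of completing a finite corner so that a spectral point disappears, are due to \cite{BCHNS}. Lemma \ref{lem:assembly} is an abstract version of those constructions. Colbrook \cite{Colbrook} connected such lower bounds with the Baire and Borel hierarchies. Proposition \ref{prop:borel} is a form of the classical Lebesgue--Hausdorff--Banach theorem \cite[\S24]{Kechris}; we include a proof because our input spaces need not be separable. For unitarily invariant classes, domination is closely related to inclusion of Arveson's matrix ranges \cite{Arveson}. The almost Hermitian nilpotent matrices in \S\ref{sec:rand} go back to Kahan \cite{Kahan}.

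\smallskip\noindent\emph{Randomised algorithms.}
Colbrook, Mezi\'c and Stepanenko \cite{CMS} showed that single-limit methods for certain Koopman spectral problems cannot have success probability above $1/2$. The majority vote used in \S\ref{sec:rand} is a classical idea from computability theory; see \cite{LMSS}.

\section{The Solvability Complexity Index hierarchy and towers of algorithms}

We identify bounded operators on $\Hc=l^2(\N)$ with their matrices. The projection onto the first $n$ coordinates is $P_n$, and a \emph{corner} is an upper left square submatrix. We write $\cong$ for unitary equivalence and $J_n$ for the nilpotent Jordan block of size $n$. With $\sigma_1(T)=\inf_{\|u\|=1}\|Tu\|$, put
\[
\nu_A(z)=\|(A-z)^{-1}\|^{-1}=\min\{\sigma_1(A-z),\sigma_1((A-z)^*)\}.
\]
This function is $1$-Lipschitz and its zero set is $\spc(A)$.

Let $(\Mc,d)$ be the space of non-empty compact subsets of $\C$ with the Hausdorff metric. The four problem functions of \cite{BCHNS} are
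\begin{gather*}
\Xsp(A)=\spc(A),\qquad \Xe(A)=\{z:A-z\text{ is not Fredholm}\},\\
\Xi_{N,\epsilon}(A)=\cl\{z:\|(A-z)^{-2^N}\|^{2^{-N}}>1/\epsilon\},\qquad
\Xi^{z_0}(A)=\begin{cases}\{0,1\},&z_0\in\spc(A),\\ \{0\},&z_0\notin\spc(A).\end{cases}
\end{gather*}
The last one encodes the answers Yes and No as elements of $\Mc$.

The class $\Omega_g$ is defined by \eqref{eq:g}. Here $g:[0,\infty)\to[0,\infty)$ is continuous, vanishes only at $0$, tends to infinity and satisfies $g(t)\le t$. For an increasing $f:\N\to\N$ with $f(m)>m$, the class $\Omega_f$ consists of those $A$ with
\[
D_{f,m}(A):=\max\{\|(I-P_{f(m)})AP_m\|,\|P_mA(I-P_{f(m)})\|\}\to0 .
\]

\subsection{Exact and inexact input}
The \emph{exact} input for $A$ is its array of entries. An \emph{inexact} input for $A$ is any array of dyadic complex numbers with $|a_{i,j,l}-A_{ij}|\le2^{-l}$. We treat the two models simultaneously. Let $X$ be the set of inputs for members of a class $\Omega$, with the product of the discrete topologies. A \emph{general algorithm} reads finitely many coordinates of its input, chosen adaptively, and returns an element of $\Mc$. Equivalently, it is a locally constant map $X\to\Mc$.

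Each model has a metrisable topology $\tau$ on matrices. For exact input, $A_n\to A$ means that each entry is eventually equal to that of $A$. For inexact input it means entrywise convergence. The map from inputs to matrices is $\tau$-continuous. Call an input \emph{strict} if it is exact or if all its error bounds are strict inequalities. Then
\begin{equation}\label{eq:strict}
\parbox{0.82\textwidth}{a finite part of a strict input for $A$ is also part of a strict input for every matrix in some $\tau$-neighbourhood of $A$.}
\end{equation}

\subsection{The hierarchy}
A \emph{tower of height $k$} for $\{\Xi,\Omega\}$ is a family of general algorithms such that $\lim_{n_k}\cdots\lim_{n_1}\Gamma_{n_k,\dots,n_1}=\Xi$ on $X$. Write $\Gamma_{n_k}$ for the result of the first $k-1$ limits. The problem belongs to:
\begin{itemize}
\item $\Delta_0^G$ if $\Xi$ is itself a general algorithm;
\item $\Delta_1^G$ if there is a tower of height one with $d(\Gamma_n,\Xi)\le2^{-n}$;
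\item $\Delta_{k+1}^G$, for $k\ge1$, if there is a tower of height $k$;
\item $\Sigma_k^G$ if there is a tower of height $k$ with $\Gamma_{n_k}$ in the closed $2^{-n_k}$-neighbourhood of $\Xi$;
\item $\Pi_k^G$ if there is a tower of height $k$ with $\Xi$ in the closed $2^{-n_k}$-neighbourhood of $\Gamma_{n_k}$.
\end{itemize}
The SCI is the least number of limits needed. Bold letters denote Borel classes, so $\bS_1$, $\bS_2$ and $\bS_3$ consist of the open, $F_\sigma$ and $G_{\delta\sigma}$ sets. The following is proved in Appendix \ref{app}.

\begin{proposition}[Topological form of the hierarchy]\label{prop:borel}
Let $X$ be a subset of a countable product of discrete spaces, $\Xi:X\to\Mc$ and $k\ge1$.
\begin{itemize}
\item[(i)] The problem is in $\Sigma_k^G$ if and only if $\{\Xi\cap U\neq\emptyset\}\in\bS_k$ for every open $U\subset\C$.
\item[(ii)] It is in $\Pi_k^G$ if and only if $\{\Xi\cap F=\emptyset\}\in\bS_k$ for every closed $F\subset\C$.
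\item[(iii)] It is in $\Delta_{k+1}^G$ if and only if $\Xi^{-1}(\Oc)\in\bS_{k+1}$ for every open $\Oc\subset\Mc$, and this holds if and only if it is in $\Sigma_{k+1}^G\cap\Pi_{k+1}^G$.
\end{itemize}
The algorithms can be chosen to output finite subsets of $\mathbb Q+i\mathbb Q$.
\end{proposition}

For $\Xi^{z_0}$, parts (i) and (ii) say that the set of Yes instances is $\bS_k$ or $\bP_k$, respectively. This agrees with the hierarchy for decision problems in \cite{BCHNS}.

\begin{remark}[Arithmetic towers]\label{rem:arith}
With inexact input, such an algorithm is described by a countable table, which lists the finite strings on which it stops and its output on each. A whole tower is therefore coded by one sequence of integers that depends only on $\Xi$ and $\Omega$. If this sequence is supplied through constant evaluation functions, as $f$ and $g$ are in \cite{BCHNS}, a Turing machine executes the tower. In this sense our upper bounds for inexact input, apart from $\Delta_0^G$, are arithmetic. We do not claim that the sequence is computable for an arbitrary class.
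\end{remark}

\section{Main theorems on classes closed under direct sums}\label{sec:main}

A \emph{direct sum} of countably many square matrices is any matrix indexed by $\N$ that is obtained from their block diagonal sum by relabelling the indices. We write $C^{(\infty)}$ for a direct sum of infinitely many copies of $C$.

\begin{definition}[Additive classes and domination]
A non-empty class $\Omega\subset\mathcal B(\Hc)$ is \emph{additive} if it contains every direct sum of every non-empty, norm-bounded, finite or countable family of its members. We write $A\prec C$ if $A$ is a $\tau$-limit of direct sums of copies of $C$.
\end{definition}

In the following conditions $A$, $C$ and $A_j$ range over $\Omega$.
\begin{itemize}
\item[(R)] If $\sup_j\|A_j\|<\infty$, then $\Xi(\bigoplus_jA_j)=\cl\bigcup_j\Xi(A_j)$.
\item[(M)] If $A\prec C$, then $\Xi(A)\subset\Xi(C)$.
\item[(D)] If $A_j\prec C$ for all $j$, then $\Xi(\bigoplus_jA_j)\subset\Xi(C)\cup\cl\bigcup_j\Xi(A_j)$.
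\item[(L)] If $A_j\to A$ in $\tau$, then $\Xi(A)\subset\cl\bigcup_j\Xi(A_j)$.
\end{itemize}

\begin{theorem}[Classification of all additive classes]\label{thm:main}
Let $\Omega$ be additive and let $\Xi$ be $\Xsp$, $\Xi_{N,\epsilon}$ or $\Xi^{z_0}$. In either input model, the problem $\mathcal P=\{\Xi,\Omega\}$ belongs to $\Pi_3^G$, and
\begin{align*}
\mathcal P\in\Delta_0^G\iff\mathcal P\in\Pi_1^G&\iff\Xi\text{ is constant on }\Omega,\\
\mathcal P\in\Sigma_1^G&\iff\mathrm{(L)},\\
\mathcal P\in\Delta_2^G&\iff\mathrm{(R)}\text{ and }\mathrm{(M)},\\
\mathcal P\in\Sigma_2^G&\iff\mathrm{(R)},\\
\mathcal P\in\Pi_2^G&\iff\mathrm{(M)},\\
\mathcal P\in\Delta_3^G\iff\mathcal P\in\Sigma_3^G&\iff\mathrm{(D)}.
\end{align*}
If $\Omega$ is norm-bounded, then $\mathcal P\in\Delta_2^G$ implies $\mathcal P\in\Sigma_1^G$. If $\Omega$ is unitarily invariant, then the validity of $\mathrm{(R)}$, $\mathrm{(M)}$ and $\mathrm{(D)}$, and hence the SCI, is the same for exact and inexact input.
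\end{theorem}

\begin{definition}[Ample classes]
An additive class $\Omega$ is \emph{ample} if for every $A\in\Omega$ and $t>0$ there is $C\in\Omega$ with $A\prec C$ and $\nu_C(0)\ge t$.
\end{definition}

\begin{theorem}[Necessity of resolvent control]\label{thm:dich}
Let $\Omega$ be additive and let $\Xi$ be any of the four problem functions.
\begin{itemize}
\item[(i)] Condition $\mathrm{(R)}$ holds for $\Xsp$ if and only if for every $r$ there is $g$ with $\{A\in\Omega:\|A\|\le r\}\subset\Omega_g$. It holds for $\Xe$ if and only if it holds for $\Xsp$ and $\Xe=\Xsp$ on $\Omega$. It always holds for $\Xi_{N,\epsilon}$.
\item[(ii)] Suppose that $\Omega$ is unitarily invariant, and either contains $\C I$ or is closed under adding real multiples of $I$. Then $\Omega$ is ample.
\item[(iii)] If $\Omega$ is ample and $\Xi$ is not constant on it, then
\[
\Delta_2^G\not\ni\{\Xi,\Omega\}\in\Sigma_2^G\ \text{ if }\mathrm{(R)}\text{ holds},\qquad
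\Delta_3^G\not\ni\{\Xi,\Omega\}\in\Pi_3^G\ \text{ otherwise}.
\]
\item[(iv)] If $\Omega$ is unitarily invariant and $f(n)\ge3n$, then $\{\Xi,\Omega\cap\Omega_f\}\in\Delta_2^G$ if and only if $\mathrm{(R)}$ holds on $\Omega$. The lower bound uses only matrices with $D_{f,m}=0$ for all $m$.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
The classes of bounded, normal and self-adjoint operators, and $\Omega_g$ for non-decreasing $g$, are additive and ample. Their sixteen classifications in \cite[Theorem 7.5]{BCHNS} are instances of (iii). We quote two upper bounds from that theorem and from \cite[\S10.2]{BCHNS}. In both input models,
\begin{equation}\label{eq:quoted}
\{\Xe,\mathcal B(\Hc)\}\in\Pi_3^G,\qquad \{\Xi,\Omega_f\}\in\Pi_2^G\ \text{ for all four }\Xi .
\end{equation}
We do not classify $\{\Xe,\Omega\}$ for additive classes that are not ample. Closure under finite sums is not enough for Theorem \ref{thm:main}; see \S\ref{sec:finite}.
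\end{remark}

A \emph{randomised tower} of height $h$ consists of a probability space $(W,\Pb)$ and general algorithms $\Gamma^w_{n_h,\dots,n_1}$, $w\in W$, whose outputs on each fixed input are measurable in $w$. It \emph{succeeds} for a given $w$ and input if the iterated limits exist and equal the value of $\Xi$.

\begin{theorem}[Randomised towers]\label{thm:rand}
Let $h\in\{1,2\}$, and use either input model.
\begin{itemize}
\item[(i)] For any class $\Omega$ and any $\Xi:\Omega\to\Mc$, if a randomised tower of height $h$ succeeds with probability greater than $1/2$ on every input, then $\{\Xi,\Omega\}\in\Delta_{h+1}^G$.
\item[(ii)] In each of the following cases, every randomised tower of height $h$ for $\{\Xsp,\Omega\}$ has success probability zero on some input:
\begin{itemize}
\item[(a)] $\Omega$ is additive and closed under $A\mapsto\alpha A+\beta I$ for $\alpha>0$ and real $\beta$, and $\{\Xsp,\Omega\}\notin\Delta_{h+1}^G$;
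\item[(b)] $h=2$ and $\Omega=\{A:\operatorname{Im}A\text{ is compact},\ \|\operatorname{Im}A\|\le\eta\}$, for any $\eta>0$;
\item[(c)] $h=1$ and $\Omega=\Omega_f$, for any $f$.
\end{itemize}
\end{itemize}
\end{theorem}

The constant $1/2$ is optimal, because a coin toss solves $\Xi^{z_0}$ with probability $1/2$. Case (a) includes the self-adjoint operators with $h=1$.

\section{Proof of Theorem \ref{thm:main}}

The upper bounds come from summing a sequence of bad examples into a single member of the class. The lower bounds come from a construction that can repeatedly replace a partly revealed summand by a dominating matrix.

\subsection{Gauges and domination}

\begin{lemma}\label{lem:gauge}
For each $\Xi$ in Theorem \ref{thm:main} there are continuous functions $\gamma_A:\C\to[0,\infty)$, depending only on the unitary equivalence class of $A$, with these properties.
\begin{itemize}
\item[(G1)] $\Xi(A)=\gamma_A^{-1}(0)\subset\{z:|z|\le\|A\|+c\}$, where $c$ depends only on $\Xi$.
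\item[(G2)] $\gamma_{\bigoplus_jA_j}=\inf_j\gamma_{A_j}$ for norm-bounded families.
\item[(G3)] For non-empty compact $K$ put $\gamma_A(K)=\min_K\gamma_A$. Then $\{A:\gamma_A(K)<t\}$ is $F_\sigma$ for $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\gamma_A(z)$ to be, respectively,
\[
\nu_A(z),\qquad \dist(z,\Xi_{N,\epsilon}(A)),\qquad \min\{|z|,\ |z-1|+\nu_A(z_0)\}.
\]
Then (G1) is clear. For (G2), use $\sigma_1(\bigoplus T_j)=\inf\sigma_1(T_j)$. This also shows that the open set defining the pseudospectrum of a direct sum is the union of the corresponding sets for the summands.

For a polynomial $p$ and a vector $u$, the function $A\mapsto\|p(A)u\|=\lim_n\|p(P_nAP_n)u\|$ is a pointwise limit of $\tau$-continuous functions. Its strict sublevel sets are therefore $F_\sigma$, and the same holds with $A^*$ in place of $A$. Let $u$ and $z$ run through countable dense sets. In all three cases $\{\gamma_A(K)<t\}$ becomes a countable union of such sets.
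\end{proof}

We will use two observations on domination.
\begin{itemize}
\item[(O1)] The set $\{A:A\prec C\}$ contains $C$, is $\tau$-closed, is invariant under relabelling, and is bounded in norm by $\|C\|$. If it contains a direct sum, it contains each summand, because a summand is a $\tau$-limit of relabellings of the sum.
\item[(O2)] Suppose that every corner of $A$ is a compression $V^*C_0V$, with $V:\C^n\to\Hc$ an isometry. Then $A\prec C$ in both models for some $C\cong C_0^{(\infty)}$. Indeed, extend the $n$th isometry to a unitary $U_n$ and take $C=\bigoplus_nU_n^*C_0U_n$.
\end{itemize}

\subsection{Upper bounds}

We verify the conditions of Proposition \ref{prop:borel} in $(\Omega,\tau)$. They pass to the input space by continuity. The sets $\Omega^r=\{A\in\Omega:\|A\|\le r\}$ are closed. For non-empty compact $K\subset\C$ and $m\in\N$ define
\[
G(K)=\{A\in\Omega:\Xi(A)\cap K=\emptyset\},\qquad
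G_m(K)=\{A\in\Omega^m:\gamma_A(K)\ge1/m\},
\]
and let $F_m(K)$ be the closure of $G_m(K)$ in $\Omega$. Then $G(K)=\bigcup_mG_m(K)$.

\begin{lemma}\label{lem:key}
Any sequence in $F_m(K)$ is dominated by a single $C\in G_m(K)$.
\end{lemma}

\begin{proof}
Each term is the limit of a sequence in $G_m(K)$. Let $C$ be a direct sum of all the terms of all these sequences. Additivity and (G2) give $C\in G_m(K)$, and (O1) gives the domination.
\end{proof}

\noindent\textbf{Step I: $\mathcal P\in\Pi_3^G$, and (M) implies $\mathcal P\in\Pi_2^G$.}
By (G3), $G_m(K)$ is $G_\delta$, so $G(K)\in\bS_3$. Under (M), Lemma \ref{lem:key} gives $F_m(K)\subset G(K)$. Hence $G(K)=\bigcup_mF_m(K)$ is $F_\sigma$. For closed $F\subset\C$, (G1) gives
\[
\{A:\Xi(A)\cap F=\emptyset\}=\bigcup_{r\in\N}\Omega^r\cap G(F\cap\{|z|\le r+c\}),
\]
where $G(\emptyset)=\Omega$. Now apply Proposition \ref{prop:borel}(ii).

\smallskip
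In Steps II and III, $L\subset K$ are concentric closed rational discs of different radii. We construct a set $S\in\bS_k$ with
\begin{equation}\label{eq:sep}
\{A:\Xi(A)\cap L\neq\emptyset\}\subset S\subset\{A:\Xi(A)\cap K\ne\emptyset\}.
\end{equation}
For open $U$, the set $\{\Xi\cap U\neq\emptyset\}$ is the union of these sets over all pairs with $K\subset U$. Thus \eqref{eq:sep} implies $\mathcal P\in\Sigma_k^G$.

\smallskip\noindent\textbf{Step II: (R) implies $\mathcal P\in\Sigma_2^G$.}
For each $r\in\N$ there is $t_r>0$ with $\gamma_A(L)\ge t_r$ on $\Omega^r\cap G(K)$. Otherwise choose $A_j$ in this set with $\gamma_{A_j}(L)\to0$. By (G2), $\Xi(\bigoplus A_j)$ meets $L$, whereas $\cl\bigcup\Xi(A_j)$ misses the interior of $K$. This contradicts (R). So
\[
S=\bigcup_r\{A\in\Omega^r:\gamma_A(L)<t_r\}
\]
is an $F_\sigma$ set satisfying \eqref{eq:sep}.

\smallskip\noindent\textbf{Step III: (D) implies $\mathcal P\in\Sigma_3^G$.}
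For each $m$ there is $t_m>0$ with $\gamma_A(L)\ge t_m$ on $F_m(K)\cap G(K)$. Otherwise choose $A_j$ in this set with $\gamma_{A_j}(L)\to0$, and let $C\in G_m(K)$ dominate all of them. Then $\Xi(\bigoplus A_j)$ meets $L$, while $\Xi(C)\cup\cl\bigcup\Xi(A_j)$ does not. This contradicts (D). Put
\[
S=\Big(\Omega\setminus\bigcup_mF_m(K)\Big)\cup\bigcup_m\{A\in F_m(K):\gamma_A(L)<t_m\}.
\]
This is the union of a $G_\delta$ set and an $F_\sigma$ set, so $S\in\bS_3$. It contains every $A$ with $\gamma_A(L)=0$. If $A\in G(K)$, then $A$ lies in some $F_m(K)$, and $\gamma_A(L)\ge t_m$ for every such $m$. Hence $A\notin S$, which proves \eqref{eq:sep}.

\subsection{Lower bounds}\label{sec:lower}

Let $\Cc=\{0,1\}^\N$, which we also identify with the space of $0$--$1$ arrays $(x_{n,s})$. Write $|x|$ for the number of ones in $x$, and call a row \emph{finite} if it has finitely many ones. Put
\[
Z_2=\{x:|x|=\infty\},\qquad Z_3=\{x:\text{infinitely many rows of }x\text{ are finite}\}.
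\]
The set $Z_k$ is $\bP_k$-complete: every $\bP_k$ subset of $\Cc$ is a continuous preimage of it, and so $Z_k\notin\bS_k$. For $Z_2$ see \cite[\S23.A]{Kechris}. It is shown there also that the set of arrays all of whose rows are finite is $\bP_3$-complete. That set reduces to $Z_3$ if row $n$ is replaced by the maximum of the first $n$ rows.

A \emph{test family of level $k$} is a continuous map from $\Cc$ to inputs for uniformly bounded matrices $A(x)\in\Omega$ such that, for some $z$ and $\delta>0$,
\[
z\in\Xi(A(x))\quad(x\in Z_k),\qquad \dist(z,\Xi(A(x)))\ge\delta\quad(x\notin Z_k).
\]
In a \emph{reversed} test family the two cases are exchanged. By Proposition \ref{prop:borel}, a test family excludes $\Sigma_k^G$ and a reversed one excludes $\Pi_k^G$.

\begin{lemma}\label{lem:assembly}
Let $(A_j)$ be a norm-bounded sequence in $\mathcal B(\Hc)$.
\begin{itemize}
\item[(a)] There is a continuous map taking $x\in\Cc$ to an input for a direct sum of the $A_j$ with $j\le1+|x|$.
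\item[(b)] Suppose that $A_j$ is in the $\tau$-closure of $\Ec_j\subset\mathcal B(\Hc)$, where $\bigcup_j\Ec_j$ is norm-bounded. There is a continuous map taking an array $x$ to an input for a direct sum $\bigoplus_{j\in\N}B_j$, with $B_j=A_j$ for $j\in I(x)$ and $B_j\in\Ec_j$ for $j\notin I(x)$. The cardinality of $I(x)$ is the number of finite rows of $x$.
\end{itemize}
\end{lemma}

\begin{proof}
We proceed in stages. At each stage there are finitely many \emph{blocks}. Each has a finite list of indices and a \emph{model}, which is an infinite matrix. The lists partition an initial segment of $\N$. The entry at the $p$th and $q$th indices of a block is the $(p,q)$ entry of its model, and entries between different blocks are zero. The $j$th block to be opened starts with model $A_j$.

At the end of stage $s$, give every block one new index and publish the data for all indices used so far. For exact input, publish the entries. For inexact input, publish those $a_{i,j,l}$ with $l\le s$ that are not yet published, with error strictly less than $2^{-l}$.

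For (a), open one block initially, and open another at stage $s$ whenever $x_s=1$.

For (b), at stage $s$ first open a block for row $s$. Then, for each $n<s$ with $x_{n,s}=1$, retire the current block of row $n$ and open a new one for that row. To \emph{retire} block $j$ means to replace its model by an element of $\Ec_j$ for which all published data remain strictly valid. This is possible by \eqref{eq:strict}. A retired block continues to receive indices, and its model never changes again. A finite row leaves exactly one block that is never retired, and any other row leaves none. Let $I(x)$ index the blocks that are never retired.

In both cases the published data form an input for a direct sum of the final models. Make every choice a function of the bits read so far. Then each published number depends on finitely many bits of $x$, which is continuity.
\end{proof}

\noindent\textbf{Step IV: if (R) fails, then $\mathcal P\notin\Sigma_2^G$.}
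The inclusion $\supset$ in (R) always holds. Hence some $z\in\Xi(\bigoplus A_j)$ has positive distance from $\bigcup\Xi(A_j)$. For a finite sum, $\Xi$ is the union of the sets $\Xi(A_j)$. So Lemma \ref{lem:assembly}(a) gives a test family of level $2$.

\smallskip\noindent\textbf{Step V: if (M) fails, then $\mathcal P\notin\Pi_2^G$.}
Let $A\prec C$ and $z\in\Xi(A)\setminus\Xi(C)$. Use Lemma \ref{lem:assembly}(b) with $A_j=A$ and with $\Ec_j$ the set of direct sums of copies of $C$. Apply it to the array all of whose rows equal $x$. If $x\in Z_2$, the result is a direct sum of copies of $C$, so its value under $\Xi$ is $\Xi(C)$. Otherwise it has $A$ as a summand. This is a reversed test family of level $2$.

\smallskip\noindent\textbf{Step VI: if (D) fails, then $\mathcal P\notin\Sigma_3^G$.}
Let $A_j\prec C$, and let $z\in\Xi(\bigoplus A_j)$ have distance $\delta>0$ from $\Xi(C)\cup\bigcup\Xi(A_j)$. The numbers $\gamma_{A_j}(z)$ are positive with infimum zero. Pass to a subsequence along which they tend to zero, and apply Lemma \ref{lem:assembly}(b) with $\Ec_j$ as in Step V. If $I(x)$ is infinite, (G2) gives $z\in\Xi(A(x))$. If it is finite, then
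\[
\Xi(A(x))\subset\Xi(C)\cup\bigcup_{j\in I(x)}\Xi(A_j).
\]
This is a test family of level $3$.

\smallskip
Together with Proposition \ref{prop:borel}(iii), Steps I--VI prove the last four lines of the display in Theorem \ref{thm:main}.

\subsection{The first level and the two input models}\mbox{}

\noindent\textbf{Step VII: the first level.}
Suppose that $A,B\in\Omega$ and $z\in\Xi(B)\setminus\Xi(A)$. The matrix $A$ is a $\tau$-limit of direct sums of $A$ and $B$. By \eqref{eq:strict}, the set of inputs with $z\notin\Xi$ is not open, so $\mathcal P\notin\Pi_1^G$. Conversely, a constant problem is in $\Delta_0^G\subset\Pi_1^G$.

By \eqref{eq:strict} and Proposition \ref{prop:borel}(i), $\mathcal P\in\Sigma_1^G$ exactly when $\{A:\Xi(A)\cap U=\emptyset\}$ is closed in $\Omega$ for each open $U$. This is (L). Now let $\Omega$ be norm-bounded and satisfy (R) and (M). If $A_j\to A$, then $A\prec\bigoplus A_j$ by (O1), so $\Xi(A)\subset\cl\bigcup\Xi(A_j)$. Thus (L) holds.

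\smallskip\noindent\textbf{Step VIII: unitarily invariant classes.}
Condition (R) does not involve $\tau$, and exact domination implies inexact domination. For the other direction we use the following.

\smallskip\noindent\emph{Claim.} If $A\prec C$ for inexact input, then $\tilde A\prec\tilde C$ for exact input, for some $\tilde A\cong A\oplus C^{(\infty)}$ and $\tilde C\cong C^{(\infty)}$.

\smallskip
We have $\gamma_{\tilde A}=\min\{\gamma_A,\gamma_C\}$ and $\gamma_{\tilde C}=\gamma_C$. So the claim turns an inexact violation of (M) into an exact one. The same applies to (D), where we use the direct sum of the matrices $\tilde C_j$ as the common dominating matrix.

To prove the claim, put $B=A\oplus C^{(\infty)}$ and let $\mathcal W_n$ be the set of $n\times n$ compressions of $C^{(\infty)}$. This set is convex because $C^{(\infty)}\cong C^{(\infty)}\oplus C^{(\infty)}$. The operator $B$ is a weak limit of operators unitarily equivalent to $C^{(\infty)}$. Its $n\times n$ compressions therefore lie in $\cl\mathcal W_n$. Let $\mathcal V_n$ be the set of unitaries $U$ for which the $n$th corner of $U^*BU$ lies in the relative interior $\ri\mathcal W_n$. It follows that $\mathcal V_n$ is open in the strong operator topology.

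It is also dense. Given $U$ and $m\ge n$, approximate the first $m$ columns of $U$ by an isometry $V_0$ with range in finitely many summands of $B$. Choose an isometry $V_1$ from $\C^m$ into the remaining copies of $C$ whose first $n$ columns compress $B$ to a point of $\ri\mathcal W_n$. For $0<t<1$, the map $V_t=\sqrt{1-t}\,V_0+\sqrt t\,V_1$ is an isometry, and
\[
V_t^*BV_t=(1-t)V_0^*BV_0+tV_1^*BV_1 .
\]
The open segment joining a point in the closure of a convex set to a point in its relative interior lies in the relative interior. So any unitary extending $V_t$ lies in $\mathcal V_n$. Letting $t\to0$ proves density.

The unitary group is Polish, so Baire's theorem gives $U\in\bigcap_n\mathcal V_n$. Every corner of $\tilde A=U^*BU$ is a compression of $C^{(\infty)}$, and (O2) proves the claim. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:dich}}

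\noindent\textbf{Step I: part (i).}
Suppose that $A_j\in\Omega_g$ and $\dist(z,\bigcup\spc(A_j))=\delta>0$. Then $\inf_j\nu_{A_j}(z)\ge\inf_{t\ge\delta}g(t)>0$. Hence resolvent control on each $\Omega^r$ gives (R).

Conversely, assume (R), let $\Omega^r\neq\emptyset$, and put
\[
\varphi(t)=\inf\{\nu_A(z):A\in\Omega^r,\ \dist(z,\spc(A))\ge t\}.
\]
This function is non-decreasing, and $t-2r\le\varphi(t)\le t$. Suppose that $\varphi(t)=0$ for some $t>0$, with minimising sequence $(A_j,z_j)$. The $z_j$ are bounded, so we may assume that $z_j\to z$ and $|z_j-z|\le t/2$. Then $\nu_{A_j}(z)\to0$ and $\dist(z,\spc(A_j))\ge t/2$, contrary to (R). Thus $g(t)=t^{-1}\int_0^t\varphi$, with $g(0)=0$, is admissible. Since $g\le\varphi$, we have $\Omega^r\subset\Omega_g$.

Since $\Xe(A^{(\infty)})=\spc(A)$, condition (R) for $\Xe$ forces $\Xe=\Xsp$ on $\Omega$. This gives the second assertion. The third was observed in the proof of Lemma \ref{lem:gauge}.

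\smallskip\noindent\textbf{Step II: part (ii).}
By (O2), it suffices to write $A$ as a compression of some $C_0\in\Omega$ with $\nu_{C_0}(0)$ large. If real shifts are allowed, take $C_0=(A+\rho)\oplus(A-\rho)$ with $\rho$ large, and the isometry $u\mapsto(u,u)/\sqrt2$.

If $\C I\subset\Omega$, we use a standard Naimark dilation. Let $\omega=e^{2\pi i/3}$, $\rho>2\|A\|$ and
\[
Q_j=\tfrac13\big(I+\rho^{-1}(\bar\omega^jA+\omega^jA^*)\big)\ge0,\qquad j=0,1,2 .
\]
Then $\sum Q_j=I$ and $\sum\rho\omega^jQ_j=A$. The isometry $u\mapsto(Q_j^{1/2}u)_j$ therefore compresses $C_0=\bigoplus_j\rho\omega^jI$ to $A$, and $\nu_{C_0}(0)=\rho$.

\smallskip\noindent\textbf{Step III: part (iii).}
First let $\Xi\ne\Xe$. We have $\nu_C(z)\ge\nu_C(0)-|z|$ and $\Xi_{N,\epsilon}(C)\subset\{\nu_C\le\epsilon\}$. So ampleness provides, for every $A\in\Omega$ and every $z$, a matrix $C\in\Omega$ with $A\prec C$ and $z\notin\Xi(C)$. For $\Xi^{z_0}$ this is asserted only for $z=1$, which is the only point at which its values differ.

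Taking $z\in\Xi(A)$ shows that (M) fails. If (R) fails at $z$ for a sequence $(A_j)$, choose such a $C$ for $A=\bigoplus A_j$. By (O1), condition (D) fails too. Theorem \ref{thm:main} now gives the result.

For $\Xe$, there is nothing more to prove if $\Xe=\Xsp$ on $\Omega$. Otherwise (R) fails, and there are $A\in\Omega$ and $z\in\spc(A)\setminus\Xe(A)$. Choose $C\in\Omega$ with $A\prec C$ and $z\notin\spc(C)$. Apply Lemma \ref{lem:assembly}(b) with $A_j=A$ and $\Ec_j$ the set of direct sums of copies of $C$. If $I(x)$ is infinite, then $z\in\Xe(A(x))$. If it is finite, then $\Xe(A(x))\subset\Xe(A)\cup\spc(C)$. This is a test family of level $3$. The upper bound is in \eqref{eq:quoted}.

\smallskip\noindent\textbf{Step IV: part (iv).}
If (R) holds, the problem is in $\Sigma_2^G$ by Theorem \ref{thm:main} and part (i), and in $\Pi_2^G$ by \eqref{eq:quoted}. So it is in $\Delta_2^G$.

Suppose that (R) fails for $(A_j)$. Let $T=\bigoplus A_j$, and let $\Hc_x$ be the sum of the spaces of the first $1+|x|$ summands. Let $v_s$ be the first standard basis vector not yet chosen among those of the first $1+x_1+\dots+x_s$ summands. The $v_s$ exhaust the standard basis of $\Hc_x$.

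We build an orthonormal sequence $(u_p)$. At step $s$, apply the Gram--Schmidt process successively to $v_s$, $Tu_s$ and $T^*u_s$, omitting dependent vectors. Since $v_1,\dots,v_s$ are independent, $u_s$ is defined by the time it is needed. Since $\Hc_x$ reduces $T$, the result is an orthonormal basis of $\Hc_x$.

The matrix $A(x)=(\langle Tu_q,u_p\rangle)_{p,q}$ is unitarily equivalent to $\bigoplus_{j\le1+|x|}A_j$, so it lies in $\Omega$. At most $3s$ vectors exist after step $s$. Hence the entries with $p>3q$ or $q>3p$ vanish, and $D_{f,m}(A(x))=0$. Each entry depends on finitely many bits of $x$. We have a test family of level $2$, after rounding the entries in the inexact model.\qed

\section{Proof of Theorem \ref{thm:rand}}\label{sec:rand}

Put $k=h+1$.

\smallskip\noindent\textbf{Step I: the complexity of a vote.}
Fix a randomised tower, an open set $\Oc\subset\Mc$ and an input $\xi$. For $h=1$, let $E(\Oc,\xi)$ be the event that $\Gamma_n^w(\xi)\in\Oc$ for all large $n$. For $h=2$, let it be the event that for all large $n_2$ there are infinitely many $n_1$ with $\Gamma^w_{n_2,n_1}(\xi)\in\Oc$. Whenever the tower succeeds for $w$ and $\xi$,
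\begin{equation}\label{eq:vote}
\Xi(\xi)\in\Oc\ \Rightarrow\ w\in E(\Oc,\xi),\qquad
\Xi(\xi)\notin\cl\Oc\ \Rightarrow\ w\notin E(\Oc,\xi).
\end{equation}
We claim that for every event $W'$ and every $t$,
\begin{equation}\label{eq:cplx}
\{\xi:\Pb(W'\cap E(\Oc,\xi))>t\}\in\bS_k .
\end{equation}

For $h=2$, let $p_{abc}(\xi)$ be the probability that $w\in W'$ and that for each $n_2\in[a,b]$ there is $n_1\in[b,c]$ with $\Gamma^w_{n_2,n_1}(\xi)\in\Oc$. For fixed $w$ this condition is locally constant in $\xi$. So $p_{abc}$ is continuous, by dominated convergence. Continuity of measure gives
\[
\Pb(W'\cap E(\Oc,\xi))=\sup_a\inf_{b\ge a}\sup_{c\ge b}p_{abc}(\xi).
\]
Each set $\{\inf_b\sup_cp_{abc}\ge t'\}$ is $G_\delta$. Their union over $a$ and rational $t'>t$ is the set in \eqref{eq:cplx}.

For $h=1$, let $p_{ab}$ be the probability that $w\in W'$ and $\Gamma_n^w(\xi)\in\Oc$ for all $n\in[a,b]$. The same argument applies, and the sets $\{\inf_bp_{ab}\ge t'\}$ are closed.

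To prove (i), write an open set $\Oc$ as a countable union of open sets $\Oc_j$ with $\cl\Oc_j\subset\Oc$. By \eqref{eq:vote} and \eqref{eq:cplx},
\[
\Xi^{-1}(\Oc)=\bigcup_j\{\xi:\Pb(E(\Oc_j,\xi))>1/2\}\in\bS_k .
\]
Now apply Proposition \ref{prop:borel}(iii).

\smallskip\noindent\textbf{Step II: a test family in case (b).}
We may assume $\eta\le1$. Let $Y_n$ be the $n\times n$ matrix with $(p,q)$ entry $1/(q-p)$ for $q>p$, and zero otherwise. Then $Y_n-Y_n^*$ is a Toeplitz matrix whose symbol has modulus $|\pi-\theta|$ on $(0,2\pi)$. Hence $\|\operatorname{Im}Y_n\|\le\pi/2$.

The symmetric matrix $\operatorname{Re}Y_n$ has non-negative entries, so its norm $\lambda_n$ is an eigenvalue. Testing on a constant vector gives
\[
\lambda_n\ge\frac1n\sum_{l=1}^{n-1}\frac{n-l}{l}\ge\log n-1 .
\]
Thus $T_n=Y_n/\lambda_n$ is nilpotent and $\nu_{T_n}(1)\le\|\operatorname{Im}T_n\|\to0$. Discard finitely many $n$, so that $\|\operatorname{Im}T_n\|\le\eta$ and $\|T_n\|\le2$. With an infinite zero block, put
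\[
A_n=T_n\oplus0,\qquad C_n=\begin{pmatrix}T_n&5I\\5I&0\end{pmatrix}\oplus0 .
\]
The matrix $A_n$ is a $\tau$-limit of relabellings of $C_n$: postpone the second group of $n$ indices. Also $\nu_{C_n}\ge1/2$ on the disc $|z-1|\le1/2$.

Apply Lemma \ref{lem:assembly}(b) with $\Ec_n$ the set of relabellings of $C_n$. If $I(x)$ is infinite, then $1\in\spc(A(x))$. Otherwise the spectrum misses that disc. In both cases $\operatorname{Im}A(x)\cong\bigoplus_n\operatorname{Im}T_n\oplus0$ is compact, with norm at most $\eta$. This is a test family of level $3$.

\smallskip\noindent\textbf{Step III: infinitely many independent tests.}
We construct a continuous map from $\Cc^\N$ to inputs for matrices $B((x_i))\in\Omega$, and open sets $\Oc_i\subset\Mc$, such that
\begin{equation}\label{eq:indep}
x_i\in Z_k\ \Rightarrow\ \spc(B)\in\Oc_i,\qquad x_i\notin Z_k\ \Rightarrow\ \spc(B)\notin\cl\Oc_i .
\end{equation}

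In cases (a) and (b) there is a possibly reversed test family $A(x)$ of level $k$, by \S\ref{sec:lower} or Step II. Let $r\ge1$ be a power of two that bounds its norms. With a fixed labelling, put
\[
B=\bigoplus_{i\in\N}\big(2^{-i-2}r^{-1}A(x_i)+2^{-i}I\big).
\]
This lies in $\Omega$. In case (b) the reason is that the coefficients tend to zero. The coefficients are dyadic and at most one, so inputs for the $A(x_i)$ give an input for $B$ continuously.

Let $D_i$ be the closed disc with centre $2^{-i}$ and radius $2^{-i-2}$. The function $\nu$ of the $i$th summand is at least $\dist(\cdot,D_i)$, and $D_i$ has distance $2^{-i-3}$ from the union of the other discs. Hence, within distance $2^{-i-4}$ of $D_i$, the spectrum of $B$ equals that of the $i$th summand. There are therefore $z_i\in D_i$ and $\delta_i>0$ such that $\dist(z_i,\spc(B))$ is zero in one of the two cases in \eqref{eq:indep} and at least $\delta_i$ in the other. Take $\Oc_i=\{Y:\dist(z_i,Y)<\delta_i/2\}$, reversing the inequality if the test family is reversed.

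In case (c), place finite blocks consecutively along the diagonal. At stage $s$, for each $i\le s$, append $2^{-i-2}J_m+2^{-i}I$, where $m-1$ is the number of ones among the first $s$ bits of $x_i$. The result is bidiagonal, so it lies in $\Omega_f$. The sum of the blocks belonging to $i$ has spectrum $D_i$ if $x_i\in Z_2$, and $\{2^{-i}\}$ otherwise. So \eqref{eq:indep} follows as before.

\smallskip\noindent\textbf{Step IV: diagonalisation.}
There is a $\bS_k$ set $\mathcal U\subset\Cc\times\N\times\Cc$ whose sections in the first variable give all $\bS_k$ subsets of $\N\times\Cc$ \cite[Theorem 22.3]{Kechris}. Completeness of $Z_k$ gives continuous maps $\rho_i:\Cc\to\Cc$ with
\[
\rho_i(y)\in Z_k\iff(y,i,y)\notin\mathcal U .
\]
Let $\xi(y)$ be the input from Step III for the sequence $(\rho_i(y))_i$.

Fix a randomised tower. Let $\mathcal G$ be the $\sigma$-algebra generated by all outputs of its algorithms on the inputs $\xi(y)$, with $y$ in a countable dense set. It is generated by a countable algebra $\{W_1,W_2,\dots\}$. By continuity in $y$, the outputs on every $\xi(y)$ are $\mathcal G$-measurable. Since $\Mc$ is Polish, so is the event $R(y)$ of success on $\xi(y)$.

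By \eqref{eq:cplx}, the sets
\[
S_i=\{y:\Pb(W_i\cap E(\Oc_i,\xi(y)))>\Pb(W_i)/2\}
\]
are $\bS_k$. Choose $y$ so that the section of $\mathcal U$ at $y$ is $\bigcup_i\{i\}\times S_i$. Then, for every $i$,
\begin{equation}\label{eq:diag}
y\in S_i\iff\rho_i(y)\notin Z_k .
\end{equation}

Suppose that $\Pb(R(y))>0$. Approximating $R(y)$ by elements of the algebra, we find $i$ with $\Pb(W_i\cap R(y))>\Pb(W_i)/2$. If $\rho_i(y)\in Z_k$, then \eqref{eq:indep} and \eqref{eq:vote} give $R(y)\subset E(\Oc_i,\xi(y))$, so $y\in S_i$. If $\rho_i(y)\notin Z_k$, these two events are disjoint, so $y\notin S_i$. Both conclusions contradict \eqref{eq:diag}. Hence $\Pb(R(y))=0$.\qed

\section{Examples}\label{sec:examples}

We verify the table in \S\ref{sec:summary}, with $\Xi=\Xsp$. All classes in it are additive, and the arguments apply in both input models. If $A^2=0$ then $\spc(A)=\{0\}$, which gives the first line.

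\subsection{Markov matrices}\label{sec:markov}
A bounded operator with non-negative entries is \emph{stochastic} if its row sums equal one, and \emph{substochastic} if they are at most one. It is \emph{doubly stochastic} if it and its adjoint are stochastic.

Let $A\prec C$, both stochastic, and let $E_n\to A$ be direct sums of copies of $C$. Probability vectors that converge entrywise to a probability vector converge in $l^1$. Hence $E_n^*u\to A^*u$ for finitely supported $u$, and
\begin{equation}\label{eq:markov}
\sigma_1((A-z)^*)\ge\nu_C(z),\qquad z\in\C .
\end{equation}

\emph{Doubly stochastic matrices.} Applying \eqref{eq:markov} also to the adjoints gives $\nu_A\ge\nu_C$, so (M) holds. To see that (R) fails, define doubly stochastic matrices on $l^2(\{\pm1\}^n)$ by
\[
(M_nu)(s_1,\dots,s_n)=\tfrac12\sum_{t=\pm1}u(s_2,\dots,s_n,t).
\]
Since $M_n^{n+1}=M_n^n$, we have $\spc(M_n)\subset\{0,1\}$. The coordinate functions $s_1,\dots,s_n$ are orthogonal with equal norms, and $M_n$ acts on their span as $J_n$. Thus $\nu_{M_n}(1/2)\to0$, and the matrices $M_n^{(\infty)}$ violate (R).

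\emph{Symmetric stochastic matrices.} These inherit (M), and they satisfy (R) because they are self-adjoint. The class is norm-bounded and the spectrum is not constant on it.

\emph{Stochastic matrices.} Condition (R) fails as above. Condition (M) fails because the matrix with $A_{i,i+1}=1$, whose spectrum is the closed unit disc, is dominated by the bilateral shift. However, (D) holds. If $A_j\prec C$ and $z\notin\spc(C)\cup\bigcup\spc(A_j)$, then invertibility and \eqref{eq:markov} give
\[
\nu_{A_j}(z)=\sigma_1((A_j-z)^*)\ge\nu_C(z)>0 .
\]

\emph{Symmetric substochastic matrices.} Condition (R) holds by self-adjointness. Condition (M) fails because $0\prec\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^{(\infty)}$.

\emph{Substochastic matrices.} The bilateral shift dominates every $J_n^{(\infty)}$, so (D) fails at $z=1/2$.

\subsection{One limit without error control}
Let $S$ be the unilateral shift. For $n\ge2$, let $K_n$ be the cyclic shift on $\C^n$ with weights $1,\dots,1,2^n$. Its spectrum lies on the circle $|z|=2$. Let $\Omega$ consist of all bounded direct sums of copies of $S$ and the $K_n$.

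A norm-bounded family involves only finitely many types of block, so (R) holds. If $A\prec C$, then every type of block in $A$ occurs in $C$. Indeed, the entry $2^n$ identifies $K_n$, and arbitrarily long chains of entries equal to $1$ in $C$ require $S$. So (M) holds. But $K_n^{(\infty)}\to S$ in the natural labelling, so (L) fails.

\subsection{Finite direct sums are not enough}\label{sec:finite}
The compact operators violate (M), since $1\oplus0\prec\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)\oplus0$. Nevertheless one limit suffices for them \cite[Theorem 7.5]{BCHNS}.

In the other direction, let $A(x)$ be the test family of level $3$ built from the $J_n^{(\infty)}$ and the bilateral shift in \S\ref{sec:markov}. It consists of contractions. Choose distinct points $\mu_t$ on $|z|=2$, indexed by the finite binary words, none of which is a limit of the others. Let $D(x)$ be diagonal, with entries $\mu_t$ for the successive initial words $t$ of $x$. Let $\Omega$ consist of all operators unitarily equivalent to finite direct sums of operators $D(x)\oplus A(x)$. This class contains a test family of level $3$, so it needs three limits.

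Yet it satisfies (M). If $A\prec C$ in $\Omega$, then the closed numerical range of $A$ lies in that of $C$. A point $\mu_t$ lies in the latter only if $t$ is an initial word of one of the finitely many parameters $x$ of $C$. So every parameter of $A$ is a parameter of $C$, and $\spc(A)\subset\spc(C)$.

Thus, for unitarily invariant classes closed under finite sums, (M) is neither necessary nor sufficient for membership of $\Pi_2^G$.

\appendix
\section{Proof of Proposition \ref{prop:borel}}\label{app}

The space $X$ is metrisable, and every $\bS_k$ set is a countable union of $\bD_k$ sets. For $k=1$ this holds because the union of all cylinders of length $n$ contained in a given open set is clopen.

Call a map $X\to\Mc$ \emph{$k$-measurable} if preimages of open sets are $\bS_k$. Call it \emph{$k$-simple} if its values are finite rational sets and its fibres are $\bS_k$. A $k$-simple map is $k$-measurable, and a $1$-simple map is a general algorithm.

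\smallskip\noindent\textbf{Step I: limits.}
A pointwise limit $\Xi$ of $k$-measurable maps $\Gamma_n$ is $(k+1)$-measurable, because
\[
\Xi^{-1}(\Oc)=\bigcup_{j,N}\bigcap_{n\ge N}\{\xi:d(\Gamma_n(\xi),\Mc\setminus\Oc)\ge1/j\}.
\]

Conversely, let $\Xi$ be $(k+1)$-measurable. For each $m$, cover $X$ by $\bP_k$ sets $F_{m,j}$, $j\in\N$, on which $\Xi$ is within $2^{-m}$ of a finite rational set $Y_{m,j}$. Write $F_{m,j}$ as the intersection of a decreasing sequence of $\bD_k$ sets $F_{m,j,n}$. Put $H_{m,n}(\xi)=Y_{m,j}$ for the least $j\le n$ with $\xi\in F_{m,j,n}$, taking $j=n$ if there is none.

For fixed $m$ and $\xi$, this index is eventually the least $j$ with $\xi\in F_{m,j}$. From then on $d(H_{m,n},\Xi)\le2^{-m}$ at $\xi$. Let $m_n(\xi)$ be the largest $m\le n$ such that $d(H_{l,n},H_{l+1,n})\le2^{1-l}$ at $\xi$ for all $l<m$. For each $m$, eventually $m_n\ge m$ and
\[
d(H_{m_n,n},\Xi)\le2^{2-m}+2^{-m}.
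\]
So $\Xi$ is the pointwise limit of the $k$-simple maps $H_{m_n,n}$. By induction, a map is $(k+1)$-measurable exactly when it has a tower of height $k$.

\smallskip\noindent\textbf{Step II: part (i).}
For a $\Sigma_k^G$ tower, the maps $\Gamma_n$ in the last limit are $k$-measurable. Moreover, $\Xi$ meets $U$ exactly when, for some $n$, a closed disc of radius $2^{-n}$ centred at a point of $\Gamma_n$ lies in $U$. This is a $\bS_k$ condition.

Conversely, enumerate pairs $(E_j,U_j)$, with $E_j\in\bD_k$ and $U_j$ a rational open disc, so that
\[
\{\Xi\cap U\neq\emptyset\}=\bigcup\{E_j:U_j=U\}
\]
for every rational open disc $U$. Call $j$ \emph{active} at $\xi$ if $\xi\in E_j$. For each of the first $n$ active $j$, find the first active $j'$ such that $U_{j'}\subset U_j$ has radius at most $2^{-n}$. Let $\Gamma_n(\xi)$ consist of the centres of these discs.

The search ends after finitely many tests of $\bD_k$ sets, so $\Gamma_n$ is $k$-simple. Its points are within $2^{-n}$ of $\Xi$. Every rational disc that meets $\Xi$ eventually meets $\Gamma_n$, so $\Gamma_n\to\Xi$ by compactness. Step I supplies the other $k-1$ limits.

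\smallskip\noindent\textbf{Step III: parts (ii) and (iii).}
For a $\Pi_k^G$ tower, $\Xi$ misses $F$ exactly when $\dist(\Gamma_n,F)>2^{-n}$ for some $n$. This is a $\bS_k$ condition.

Conversely, enumerate pairs $(E_j,V_j)$ with $E_j\in\bD_k$ so that $\{\Xi\subset V\}=\bigcup\{E_j:V_j=V\}$ for every finite union $V$ of rational open discs. Let $\Gamma_n$ be a fixed finite rational $2^{-n}$-net in the intersection of the first $n$ active sets $V_j$. This map is $k$-simple and its closed $2^{-n}$-neighbourhood contains $\Xi$. It eventually lies in any given neighbourhood of $\Xi$, so it converges to $\Xi$. With Step I, this proves (ii).

Finally, the sets $\{Y:Y\cap U\ne\emptyset\}$ and $\{Y:Y\cap F=\emptyset\}$ form a subbase of the second countable space $\Mc$. So (iii) follows from Step I, (i) and (ii).\qed

\end{document}
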